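# Interrupted aging in the random bond Ising chain: exact scaling functions at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamics of the Ising chain with Gaussian bonds is solved in the low-temperature scaling limit, including the crossover from aging to equilibrium. For a class of rates containing heat-bath and Metropolis dynamics, we prove that the state at time $t$ is locally close to a Gibbs measure in which all bonds stronger than $\frac T2\ln t$ carry frozen spins. The estimate is uniform in time and in the initial state. It yields the growth law and explicit crossover functions for the autocorrelation, the two-point function, the domain sizes and the kink strengths. The Blundell–Bray function is recovered as one limit. Power-law growth and scaling with a single time scale are found to fail.

## 1. Introduction

A magnet quenched to low temperature ages: its correlations depend on the waiting time $t_w$. Without a phase transition this stops at a finite equilibration time, and the aging is called interrupted. Rieger, Kisker and Schreckenberg [1] observed this in simulations of the Ising chain with Gaussian bonds. They described the autocorrelation by a function of $t/\tau(T,t_w)$ and the correlation length by a power of $t_w$. They also found one-parameter scaling for spatial correlations, domains and kinks. An analytic growth law and the non-equilibrium overlap correlation were left open.

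The picture of kinks trapped at weak bonds and blocked by strong ones goes back to Chen and Ma [2]. Blundell and Bray [3] solved a model of domain growth with disorder, which does not predict the time dependence of the domain size. Later simulations [4] treat bounded bonds at lengths below the equilibrium one. Chains in a random field were solved by real-space renormalization [5], from which we borrow the use of a barrier scale proportional to $T\ln t$. Exact or rigorous aging results also exist for the pure chain [6] and for walks among heavy-tailed traps or conductances [7,8]. We know of no derivation of the scaling functions of the Gaussian chain from its spin-flip dynamics, and of no formula for their crossover to equilibrium.

This paper gives both. The results involve two lengths and their ratio,

$$L(t)=\frac1{\operatorname{erfc}(T\ln t/\sqrt8)},\qquad \xi_0=\frac{\sqrt{\pi/2}}{T},\qquad z(t)=\frac{\xi_0}{L(t)}. \tag{1}$$

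Here $L$ is the mean distance between frozen bonds and $\xi_0$ the mean distance between thermally weak ones. Pure aging corresponds to $z=\infty$ and equilibrium to $z=0$. We obtain the scaling functions for every $z$.

Section 2 introduces a solvable reference model, the pinned chain. Section 3 proves that the dynamics reduces to it and derives the correlations in time and space. Section 4 treats domains and kinks. Section 5 determines the overlap correlation in the aging regime and summarizes the results.

## 2. The pinned chain

After a gauge transformation the Gaussian chain on $\mathbb Z$ has independent bonds $J_i\ge0$, with

$$H=-\sum_iJ_iS_iS_{i+1},\qquad P(J)=\rho e^{-J^2/2},\qquad \rho=\sqrt{2/\pi}. \tag{2}$$

We write $\beta=1/T$, $K_i=\beta J_i$ and $p(x)=\Pr(J>x)$. Brackets $[\cdot]$ denote the disorder average. For $t>1$ let

$$\Gamma(t)=\tfrac T2\ln t,\qquad \ell(t)=\min\{L(t),\beta\}, \tag{3}$$

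so that $L=1/p(\Gamma)$ and $\xi_0=\beta/\rho$. The scaling limit is $\ell\to\infty$.

A bond with $J_b>\Gamma(t)$ is called a *pin*. Given signs $\epsilon_b$, fix both spins of each pin to $\epsilon_b$. A run of adjacent pins takes the sign of its leftmost member. The *pinned chain* $\mu_t^\epsilon$ is the Gibbs measure conditioned on these spins.

The *segments* between consecutive pins are independent. Within a segment, bonds carry kinks independently with odds $e^{-2K_j}$, conditioned on the parity imposed by the end signs $\epsilon_L,\epsilon_R$. Removing a kink from bond $j$ and toggling another bond $m$ of the segment preserves the parity. Therefore

$$\mu_t^\epsilon(\text{kink on }j)\le e^{-2(K_j-K_m)}. \tag{4}$$

Let $u$ and $v$ be the products of $\tanh K$ from site $i$ to the left and right ends of its segment. The high-temperature expansion gives

$$\langle S_i\rangle=\frac{u\epsilon_L+v\epsilon_R}{1+uv\epsilon_L\epsilon_R}=h(u,v)\epsilon_L+h(v,u)\epsilon_R,\qquad h(u,v)=\frac{u(1-v^2)}{1-u^2v^2}. \tag{5}$$

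The function $h$ decreases in $v$, and it satisfies $0\le h\le u$ and $h(u,v)+h(v,u)\le1$.

For two sites of one segment, let $M$ be the product of $\tanh K$ between them and $W$ the product over the rest of the segment. Averaging over $\epsilon=\epsilon_L\epsilon_R=\pm1$ gives

$$\overline{\langle S_iS_j\rangle}=\frac12\sum_{\epsilon}\frac{M+\epsilon W}{1+\epsilon MW}=h(M,W). \tag{6}$$

The scaling limit of the pinned chain will be called the *Poisson chain*.

- For $0\le z<\infty$, lengths are measured in units of $\xi_0$. The bonds $(x,K)$ form a Poisson process of unit intensity on $\mathbb R\times(0,\infty)$. The pins form an independent Poisson process of intensity $z$, with independent symmetric signs. Kinks are placed as above.
- For $z=\infty$, lengths are measured in units of $L$ and strengths by $k=\rho LJ$. Both processes have unit intensity. A segment with unequal end signs has one kink, on its weakest bond. The other segments have none.

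**Proposition 1.** *Let $\ell\to\infty$ and $z(t)\to z\in[0,\infty]$, and let the signs be independent and symmetric. Then the pins, weak bonds and kinks of the pinned chain converge in law, on bounded intervals, to those of the Poisson chain. For $z=\infty$ the configuration on such an interval is, with probability tending to one, the ground state given the signs. The same holds for Poisson chains whose parameter tends to $z$.*

*Proof.* The pins and weak bonds converge to the two Poisson processes, because $P$ is continuous at $0$ and $\Gamma\to\infty$.

Let $0<z<\infty$. Since $P\le\rho$, the sum of $e^{-2K}$ over the bonds with $K>K_0$ in an interval of length $R$ has mean at most $Re^{-2K_0}/2$. By (4), these bonds can be made rigid with an error that vanishes uniformly as $K_0\to\infty$. On the finitely many remaining bonds, the law of the kinks is continuous in their strengths.

For $z=0$ the same truncation applies. The parity condition now changes the law on the interval by a factor $1+O(W)$, where the product $W$ over the rest of the segment tends to zero in probability.

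For $z=\infty$ we have $K=z(t)k$. Let $k_1<k_2$ be the smallest strengths in a segment. The sum of (4) over all its bonds except the weakest is at most
$$e^{-2(z(t)-1)(k_2-k_1)}\,e^{2k_1}\sum e^{-2k}.$$
The last two factors are bounded in probability, and the limit law of $k_2-k_1$ has no atom at zero. So only the weakest bond can carry a kink, and parity decides whether it does. ∎

All averages will be expressed through

$$\Phi(s)=\int_0^\infty(1-\tanh^sK)\,dK,\qquad \Phi(0)=0,\quad\Phi(1)=\ln2,\quad\Phi(s+2)=\Phi(s)+\frac1{s+1}. \tag{7}$$

In the Poisson chain, the product $M$ over a length $x$ satisfies $[M^s]=e^{-x\Phi(s)}$. The distance to the next pin is exponential, so

$$[u^s]=\frac z{z+\Phi(s)},\qquad g_n:=[u^{2n}]=\frac{z}{z+1+\frac13+\dots+\frac1{2n-1}},\quad g_0=1. \tag{8}$$

On the lattice the distance is geometric, and $[u^s]=1/(1+L\varphi(s))$ with $\varphi(s)=\int_0^\Gamma(1-\tanh^s\beta J)P(J)\,dJ$. By dominated convergence $\xi_0\varphi(s)\to\Phi(s)$, so these moments converge to (8). In particular $\varphi(1)\ge cT$ for large $\ell$, and hence

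$$\vartheta:=[\mathbf 1_{J\le\Gamma}\tanh K]=1-1/L-\varphi(1)\le e^{-c/\ell}. \tag{9}$$

Throughout, $c>0$ and the constants in $O(\cdot)$ estimates are absolute.

## 3. The random bond Ising chain

Each spin flips at rate $\phi(\beta\Delta H)$, where $\phi$ is non-increasing and

$$\phi(x)=e^{-x}\phi(-x),\qquad \frac1{1+e^x}\le\phi(x)\le1. \tag{10}$$

The lower bound is the heat-bath rate of Glauber [9]. The Metropolis rate is also allowed.

We use the standard monotone construction [10]. Each site has a "+" clock and a "−" clock, both Poisson of rate one. When a clock rings, a spin of the opposite sign flips if an independent uniform mark lies below its rate. Copies driven by the same clocks preserve their order.

Signs are assigned as follows. If $S_b(0)=S_{b+1}(0)$, then $\epsilon_b$ is this value. Otherwise two clocks could align the pair, and $\epsilon_b$ is the sign of the one that rings first. Thus $\epsilon_b$ is a fair choice between $S_b(0)$ and $S_{b+1}(0)$, determined by data at these two sites.

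Let $\mathcal G_t$ be generated by the history up to time $t/2$ and the signs of all pins of time $t$. Write $\|\cdot\|_\Lambda$ for total variation distance on the sites of $\Lambda$, and $\langle\cdot\rangle$ for the average over the dynamics.

**Theorem 1.** *Let $\gamma=1/60$. For all $T>0$, all $t>1$ and every interval $\Lambda$ of at most $\ell^{1+\gamma}$ sites,*

$$\Big[\sup_{S(0)}\big\langle\,\|\mathrm{Law}(S(t)\mid\mathcal G_t)-\mu_t^\epsilon\|_\Lambda\big\rangle\Big]=O(\ell^{-\gamma}). \tag{11}$$

The proof needs two estimates: segments relax, and pins do not. The first uses the linear equations of the heat-bath chain [9,11]. Relaxation times of finite random chains are also studied in [12].

**Lemma 1.** *Consider $n$ spins between two fixed spins, with all couplings at most $K^*$. From any initial state, the total variation distance to equilibrium at time $s$ is at most*

$$\exp\{(n+1)(1+K^*)-s/\theta\},\qquad\theta=4n^2e^{2K^*}. \tag{12}$$

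*Proof.* Take heat-bath rates first. Let $f_i$ be the difference of $\langle S_i\rangle$ between the all-plus and all-minus starts, with $f_0=f_{n+1}=0$. Put $\nu_i=\cosh2K_{i-1}+\cosh2K_i$. Then
$$\nu_i\dot f_i=-\nu_if_i+f_{i-1}\sinh2K_{i-1}+f_{i+1}\sinh2K_i .$$
It follows that
$$\frac d{ds}\sum_i\nu_if_i^2=-\sum_j\big\{e^{2K_j}(f_j-f_{j+1})^2+e^{-2K_j}(f_j+f_{j+1})^2\big\}\le-\sum_j(f_j-f_{j+1})^2 .$$
We have $f_i^2\le n\sum_j(f_j-f_{j+1})^2$ and $\nu_i\le2e^{2K^*}$. So $f$ decays at rate at least $1/\theta$.

By monotonicity, $\frac12\sum_i f_i$ bounds the distance between any two starts. Hence the spectral gap is at least $1/\theta$. The rates (10) have the same reversible measure $\pi$ and a Dirichlet form at least as large, so their gap obeys the same bound.

For a reversible chain the distance is at most $\pi_{\min}^{-1/2}e^{-s\cdot\mathrm{gap}}$ [13]. Here $\pi_{\min}\ge2^{-n}e^{-2(n+1)K^*}$, which gives (12). ∎

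**Lemma 2.** *Let $S_0=S_1$ initially. Suppose that the $d\ge2$ bonds on each side of bond $0$ have couplings at most $K^*$, and that each of these two groups contains a coupling at most $K_*$. Whatever the other spins are, the probability that $S_0$ or $S_1$ flips before time $s$ is at most*

$$4s\,e^{-2(K_0-K_*)}+16d^3(1+K^*)\,e^{-2K_0+4K^*}. \tag{13}$$

*Proof.* Take $S_0=S_1=+1$. Run an auxiliary process $\tilde S$ on the sites $2,\dots,d$ with the same clocks. Start it from all minus, and hold $\tilde S_1=+1$ and $\tilde S_{d+1}=-1$.

Until the pair breaks, $S\ge\tilde S$. Since $\phi(x)\le e^{-x}$, the flip rate of $S_1$ up to that time is at most
$$e^{-2K_0}+e^{-2K_0+2K_1}\mathbf 1\{\tilde S_2=-1\}.$$
By (4), the probability that $\tilde S_2=-1$ is at most $e^{-2(K_1-K_*)}$ plus the distance of $\tilde S$ from its equilibrium. This distance is at most one and obeys (12), so its time integral is at most $8d^3(1+K^*)e^{2K^*}$. Integrating the rate and adding the same bound for $S_0$ gives (13). ∎

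*Proof of Theorem 1.* We may assume that $\ell$ is large. Extend $\Lambda$ by $R=\lceil\ell^{1+\gamma}\rceil$ sites on each side to an interval $V$. Define $\Gamma_\ell\le\Gamma$ by $p(\Gamma_\ell)=1/\ell$, so that $\Gamma_\ell\sim\sqrt{2\ln\ell}$. Put $\eta=\ell^{-3\gamma}$ and $d=\lceil\ell^{4\gamma}\rceil$.

*Step 1: good bonds.* We impose two conditions.

(i) No bond meeting $V$ has $|J-\Gamma|\le\eta$ or $J>\ell$.

(ii) For every pin meeting $V$, the $d$ bonds on each side have $J\le\Gamma_\ell/3$, and each group contains a bond with $J\le\eta/2$.

The density $P$ decreases, and $P(\Gamma_\ell-\eta)=O(\Gamma_\ell/\ell)$. So (i) fails with probability $O(\ell^{\gamma}\eta\,\Gamma_\ell)$.

The mean number of pins meeting $V$ is $O(\ell^\gamma)$. Since $\ln p(x)\sim-x^2/2$, we have $p(\Gamma_\ell/3)\le\ell^{-1/10}$. So (ii) fails with probability
$$O(\ell^\gamma)\,\{d\,\ell^{-1/10}+e^{-d\eta/4}\}.$$
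Both failure probabilities are $O(\ell^{-\gamma})$. From now on assume (i) and (ii).

*Step 2: the pins freeze.* If a pin starts unaligned, each of its spins has flip rate at least $1-e^{-\beta}$, by (10) and (ii). Except with probability $e^{-\beta}+e^{-t}$, it therefore aligns to $\epsilon_b$ at the first relevant ring, before time $t/2$.

From that moment apply Lemma 2 with
$$s=t=e^{2\beta\Gamma},\qquad K_0\ge\beta(\Gamma+\eta),\qquad K_*=\beta\eta/2,\qquad K^*=\beta\Gamma_\ell/3 .$$
The bound (13) is $O(e^{-\beta\eta})$. Since $\beta\ge\ell$, we have $\beta\eta\ge\beta^{1-3\gamma}$, which absorbs all powers of $\beta$. Hence, except with probability $O(e^{-c\beta\eta})$, every pin meeting $V$ has the value $\epsilon_b$ throughout $[t/2,t]$.

*Step 3: the segments relax.* At time $t/2$ start two processes $S^\pm$ on $V$. Hold the pins at their signs, and hold the end sites of $V$ at $\pm1$ unless they belong to pins. Start all other spins from $\pm1$ and drive them with the original clocks. These clocks are independent of $\mathcal G_t$. On the event of Step 2,
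$$S^-(t)\le S(t)\le S^+(t)\quad\text{on }V.$$

Each free stretch has $n=O(\beta^2)$ spins and couplings at most $\min\{\beta(\Gamma-\eta),\beta^2\}$. At time $s=t/2$, Lemma 1 bounds its distance from equilibrium by
$$\exp\{O(\beta^4)-c\,\beta^{-4}e^{2\beta\eta}\}.$$
Given $\mathcal G_t$, the laws of $S^\pm(t)$ are thus within $O(e^{-\beta})$ of the corresponding equilibria $\mu^\pm$.

*Step 4: the boundary is irrelevant.* Let $U_L$ and $U_R$ be the products of $\mathbf 1_{J\le\Gamma}\tanh K$ over the two margins of $R$ bonds. By (5),
$$\mu^+(S_i)-\mu^-(S_i)\le2(U_L+U_R)\qquad(i\in\Lambda).$$
By (9), $[U_L]=[U_R]=\vartheta^R\le e^{-c\ell^\gamma}$.

Summing over $i\in\Lambda$ shows that $S(t)=S^+(t)$ on $\Lambda$, except with averaged probability $O(e^{-c\ell^\gamma})$. The measure $\mu_t^\epsilon$ lies stochastically between $\mu^-$ and $\mu^+$, so the same sum bounds $\|\mu_t^\epsilon-\mu^+\|_\Lambda$. None of these bounds depends on $S(0)$, and (11) follows. ∎

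From here on the initial spins are independent and symmetric, and $\langle\cdot\rangle$ includes their average. The signs of non-adjacent pins are then independent and symmetric too.

We turn to the autocorrelation $C(t,t_w)=[\langle S_0(t_w)S_0(t_w+t)\rangle]$. For $0\le z'\le z$ with $z>0$, take independent variables $u,v,w,w'$ as follows. The variables $u$ and $v$ have the law (8). Each of $w,w'$ equals $1$ with probability $z'/z$, and otherwise has the law (8) with parameter $z'$. Define

$$C_{\rm ag}(z,z')=\frac{2z'}{z}\,[h(u,v)\,h(u,vw)],\qquad C_{\rm st}(z,z')=2\,[h(u,v)\,h(u,vww')]. \tag{14}$$

**Theorem 2.** *As $\min\{L(t),L(t_w),\beta\}\to\infty$, uniformly in all parameters,*
$$C(t,t_w)=\begin{cases}C_{\rm ag}\big(z(t_w),z(t_w+t)\big)+o(1),& t\ge t_w,\\[2pt] C_{\rm st}\big(z(t),z(t_w)\big)+o(1),& t\le t_w.\end{cases}$$

*Proof.* We first derive (14) with lattice variables. There are two sets of pins, with parameters $z\ge z'$. A pin of the larger set belongs to the smaller one with probability $z'/z$.

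Let $u,v$ be the products from the origin to the nearest pins of the larger set. Let $w'$ and $w$ be the further products, to the left and to the right, up to the nearest pins of the smaller set. These four variables are independent. The event that one of these pins is adjacent to another pin has vanishing probability and is discarded.

Let $t\ge t_w$. Then $S_0(t_w)$ is $\mathcal G_{t_w+t}$-measurable. By Theorem 1 we may replace $S_0(t_w+t)$ by its magnetization (5) in $\mu^\epsilon_{t_w+t}$. This magnetization is $\mathcal G_{t_w}$-measurable, so we may next replace $S_0(t_w)$ by its magnetization in $\mu^\epsilon_{t_w}$.

In the average over signs, only pins common to both expressions contribute. The left pin is common with probability $z'/z$, and then contributes $h(u,v)h(u,vw)$. The right pin contributes equally on average. This gives $C_{\rm ag}$.

Let $t\le t_w$. Apply Theorem 1 for a duration $t$, with initial state $S(t_w)$. If $a$ and $b$ are the nearest pins of time $t$, then $S_0(t_w+t)$ may be replaced by
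$$\tfrac12h(u,v)(S_a+S_{a+1})(t_w)+\tfrac12h(v,u)(S_b+S_{b+1})(t_w).$$
By $h\le u$ and (9), pins at distance of order $\ell(t_w)^{1+\gamma}$ or more contribute $o(1)$. For nearer pins, Theorem 1 allows us to evaluate the remaining correlations in $\mu^\epsilon_{t_w}$.

By (4), $S_a=S_{a+1}$ with probability tending to one. By (6), the correlation of $S_{a+1}$ with $S_0$ is $h(u,vww')$. The right pin again contributes equally, which gives $C_{\rm st}$.

It remains to replace the lattice variables by the continuum ones. It suffices to do so along subsequences on which $z$ and $z'/z$ converge.

If $z$ has a finite positive limit, the variables converge in law by their moments. The bounded function $h$ is continuous except at $(1,1)$. In the limit $u<1$ almost surely, because $\Phi(s)\to\infty$. So the averages converge.

If $z\to0$, then $u\to0$ in probability, and both versions of (14) vanish.

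If $z\to\infty$, put $q=2[h(u,v)^2]$. The properties of $h$ give, for both versions,

$$q\,z'/z\le C_{\rm ag}\le z'/z,\qquad q\le C_{\rm st}\le1. \tag{15}$$

Proposition 1 gives $q\to1$, which completes the proof. ∎

The averages (14) can be evaluated by expanding $h(u,v)=\sum_{n\ge0}u^{2n+1}v^{2n}(1-v^2)$. Put $\Delta_n=g_n-g_{n+1}$ and $\omega_m=[w^{2m}]=g_m(z')/g_m(z)$. Then $C_{\rm ag}=(z'/z)\Sigma_1$ and $C_{\rm st}=\Sigma_2$, where

$$\Sigma_j=2\sum_{n\ge0}g_{n+1}\sum_{m=0}^n\big(\omega_m^j\Delta_n-\omega_{m+1}^j\Delta_{n+1}\big). \tag{16}$$

All terms are non-negative.

The two branches meet at the plateau $q(z)=2\sum_n(n+1)g_{n+1}(\Delta_n-\Delta_{n+1})$. It tends to $1$ as $z\to\infty$ and to $0$ as $z\to0$. Aging is therefore interrupted when $z(t_w)$ is of order one, that is at
$$\ln\tau_{\rm eq}\simeq\frac2T\sqrt{2\ln(1/T)} .$$
Uniformity also lets us send $t_w\to\infty$ first. This gives the equilibrium autocorrelation, with $z=z(t)$:

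$$C_{\rm eq}(t)=1-\sum_{n\ge0}\frac{z^2}{(2n+1)^2\,(z+\Phi(2n))^2\,(z+\Phi(2n+2))^2}+o(1). \tag{17}$$

The scaling function behaves as $1-\pi^2/(8z^2)$ for large $z$ and as $2z$ for small $z$.

In the aging regime $1\ll L(t_w)\ll\xi_0$, the bounds (15) give $C=L(t_w)/L(t_w+t)+o(1)$ for $t\ge t_w$. Since $p(\Gamma+y/\Gamma)/p(\Gamma)\to e^{-y}$, this reads

$$C(t,t_w)=(t/t_w)^{-\alpha}+o(1),\qquad\alpha=\tfrac14T^2\ln t_w . \tag{18}$$

The same $\alpha$ is asymptotically the local growth exponent $d\ln L/d\ln t$ at $t_w$. It is small and depends on $T$, like the exponent fitted in [1], but it also drifts with $t_w$.

This drift excludes the form $C=\tilde c_T(t/\tau(T,t_w))$ at low temperature. Under that form, the ratio of the last times at which $C=1/4$ and $C=3/4$ would not depend on $t_w$. By (18), the logarithm of this ratio is $(\ln3+o(1))/\alpha$. It halves when $t_w$ is replaced by $t_w^2$ within the aging regime.

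Next consider the two-point function $G(r,t_w)=[\langle S_0(t_w)S_r(t_w)\rangle]$.

**Theorem 3.** *Let $\ell(t_w)\to\infty$ and $z(t_w)\to z$. If $z<\infty$ and $r/\xi_0\to x$, then*

$$G\to F_2(x)+z\int_0^xF_1(y)F_1(x-y)\,dy,\qquad F_j(x)=\sum_{n\ge0}(g_n^j-g_{n+1}^j)\,e^{-x(z+\Phi(2n+1))}. \tag{19}$$

*If $z=\infty$ and $r/L(t_w)\to x$, then*

$$G\to\bar c(x/2),\qquad\bar c(x)=\int_0^12y^2e^{-2x/y}\ln\frac y{1-y}\,dy. \tag{20}$$

*Proof.* By Theorem 1 and Proposition 1 we may compute in the Poisson chain. With no pin between the two sites, the correlation is (6), where $W$ is a product of two independent copies of $u$. With one pin, only its sign survives the average. This gives $h(M_1,W_1)h(M_2,W_2)$, where each $W_i$ is one copy of $u$. With two or more pins the average vanishes. Expanding $h$ gives (19).

For $z=\infty$, $h$ becomes the indicator that the stretch has no bond weaker than the weakest bond in the rest of its segment. If the rest consists of $j$ pieces, its weakest strength exceeds $k$ with probability $(1+k)^{-j}$. Substituting $y=1/(1+k)$, we obtain (19) with pin intensity one and
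$$F_j(x)=\int_0^1jy^{j-1}e^{-x/y}\,dy .$$
The convolution equals
$$\iint\frac{yy'}{y-y'}\big(e^{-x/y}-e^{-x/y'}\big)\,dy\,dy'=2\int_0^1ye^{-x/y}\Big(y\ln\frac y{1-y}-1\Big)dy,$$
by symmetry and a principal-value integration over $y'$. Adding $F_2$ gives (20). ∎

Equation (20) is the function of Blundell and Bray [3], as quoted in [1]. It is here derived from the microscopic dynamics, and its free length is identified as $2L(t_w)$. Its integral is $11/24\approx0.458$, consistent with the rescaling factor $0.46$ used in [1]. At $z=0$, (19) reduces to the equilibrium form $2^{-x}$.

## 4. Domain statistics

A domain is an interval between consecutive kinks. By Theorem 1 and Proposition 1, the length of the domain containing the origin converges in law to that of the Poisson chain.

The mean number of kinks with scaled position and strength in a bounded rectangle converges as well. Indeed, that number is dominated by the number of bonds in the rectangle, which has bounded second moment.

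Let $\mathcal E(x)$ be the limiting probability that an interval of length $x$ has no kink. By stationarity, the length $l$ of the domain containing the origin has density $l\,\mathcal E''(l)$.

**Theorem 4.** *For $z<\infty$, put $\Psi(s)=\frac12(\Phi(s)+\Phi(s+1))$. Then*

$$\int_0^\infty e^{-\lambda x}\mathcal E(x)\,dx=a_2+\frac{za_1^2}{1-za_0},\qquad a_j=\sum_{n\ge0}\Big(\frac{g_n^j}{\lambda+z+\Psi(2n)}-\frac{g_{n+1}^j}{\lambda+z+\Psi(2n+1)}\Big). \tag{21}$$

*The density of kinks per unit length and unit strength is*

$$\kappa(K)=\frac12\Big(1-\sum_{n\ge0}(g_n^2-g_{n+1}^2)\tanh^{2n+1}K\Big). \tag{22}$$

*For $z=\infty$, the length of a domain chosen uniformly among domains has Laplace transform $\hat p$, and the kink density is $\kappa$, where*

$$\hat p(\lambda)=\frac{(1+\lambda)\ln^2(1+\lambda)}{\lambda^2(1+2\lambda)},\qquad\kappa(k)=\frac1{2(1+k)^2}. \tag{23}$$

*Proof.* Consider a stretch inside one segment, with products $M$ and $W$ as in (6). Let $D=\prod\frac12(1+\tanh K)$ over the stretch. It is free of kinks with probability $D(1+\epsilon W)/(1+\epsilon MW)$. The average over $\epsilon$ is
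$$D\,\frac{1-MW^2}{1-M^2W^2}=D\sum_{n\ge0}\big(M^{2n}W^{2n}-M^{2n+1}W^{2n+2}\big).$$

For a stretch of length $x$ we have $[DM^s]=e^{-x\Psi(s)}$. If $j$ of its ends are not pins, then $W$ is a product of $j$ independent copies of $u$. After including the probability $e^{-zx}$ that it contains no pin, the Laplace transform is $a_j$.

The parities of different segments are independent. An interval without pins thus contributes $a_2$, and one with $m\ge1$ pins contributes $z^ma_1^2a_0^{m-1}$. Summing over $m$ gives (21).

Conditioning on a bond of strength $K$ leaves the rest of the Poisson process unchanged. By (6), that bond carries a kink with probability $\frac12(1-[h(\tanh K,uv)])$. This is (22).

For $z=\infty$, the weakest bond is uniformly placed in its segment. A domain consists of uniform fractions of two exponential segments, each with transform $\lambda^{-1}\ln(1+\lambda)$. Between them lie $m$ whole segments, with probability $2^{-m-1}$. Summing over $m$ gives $\hat p$. Finally, a bond of strength $k$ is the weakest of its segment with probability $(1+k)^{-2}$, and it then carries a kink with probability $1/2$. ∎

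The mean of $\hat p$ is $2$. In the aging regime the limiting domain-size distribution therefore has mean

$$2L(t_w)\simeq\sqrt{\pi/2}\;T\ln t_w\,\exp\!\big(T^2\ln^2t_w/8\big). \tag{24}$$

This is the growth law sought in [1]. Typical kinks have strength of order $1/L(t_w)$, and their limit law has no finite mean. At $z=0$, (21) and (22) give the equilibrium results $\mathcal E(x)=2^{-x/2}$ and $\kappa=1/(1+e^{2K})$.

Domains were defined in [1] by the sign of the magnetization averaged over $[t_w,2t_w]$. In the aging regime the two definitions agree. There $L(2t_w)/L(t_w)\to1$, so with probability tending to one the nearby pins do not change. By Theorem 1 and Proposition 1, the mean fraction of this time interval spent away from their ground state tends to zero.

## 5. Discussion

We first consider the non-equilibrium overlap correlation raised in [1]. Take two copies with the same bonds, aged for times $t_1,t_2$ at temperatures $T_1,T_2$. Suppose both are in the aging regime, with lengths $L_1\le L_2$. For $r/L_1\to x$,

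$$\big[\langle S_0S_r\rangle_1\langle S_0S_r\rangle_2\big]\to\bar c(x/2). \tag{25}$$

To prove this, call the weakest bond of each segment a wall. By Theorem 1 and Proposition 1, $\langle S_0S_r\rangle_j$ is asymptotically the indicator that no wall of copy $j$ lies between $0$ and $r$. Each segment of copy 2 is a union of segments of copy 1 and the pins between them. So, with probability tending to one, its wall is also a wall of copy 1. The product of the two indicators is then the first one, and (20) applies. The overlap length in this regime is simply the smaller domain size, and there is no temperature chaos.

In summary, interrupted aging in the Gaussian chain is described by thermal equilibrium between frozen strong bonds. Time enters the scaling functions only through the density $1/L(t)$ of these bonds. The one-parameter spatial scaling of [1] holds for $L\ll\xi_0$. Beyond that range the shapes depend on $z$, as given by (19), (21) and (22), and the autocorrelation follows (16) throughout. All these functions are the same for every rate satisfying (10).

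The results are asymptotic. The exponent $1/60$ has not been optimized, and (11) gives no useful numerical bound at the temperatures simulated in [1]. We have not treated early times with $L(t)$ of order one, the remanent magnetization or the total excess energy. Nor do we resolve the variation of $C$ at fixed $t/t_w$, which vanishes in the limit considered here.
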